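\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{asump}[theorem]{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\pf}{\noindent {\sl Proof}. \ }
\newcommand{\qed}{\hfill $\Box$\bigskip}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\ta}{\tilde\alpha}

\title{Bloch waves at the edge of the first band of a bubbly crystal: a fixed point approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the high-frequency homogenization theorem of Ammari, Lee and Zhang for bubbly phononic crystals. The theorem says that, near the top of the first band, a Bloch eigenfunction is approximately a fixed cell profile times a plane wave which solves a homogenized equation. We write the field in the bubble as $1+\delta p$ and the squared frequency as $\delta E$, where $\delta$ is the density contrast. The eigenvalue problem then becomes a small perturbation of a Dirichlet problem followed by a Neumann problem. One contraction solves it on the whole Brillouin zone, and the theorem follows from Taylor's formula. No layer potentials or Gohberg--Sigal theory are needed. The error bound is uniform in space, the effective matrix is shown to be positive definite, and the two wave speeds may differ.
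\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35B27, 35C20, 35P15.

\medskip
\noindent\textbf{Keywords.} bubbly crystal, sub-wavelength band gap, Bloch wave, high-frequency homogenization, contraction principle

\section{Introduction}

This paper deals with acoustic waves in a fluid that contains a periodic array of gas bubbles. When the ratio $\delta$ of the two densities is small, each bubble resonates at a wavelength much larger than its size, and the array has a sub-wavelength band gap \cite{AFLYZ}. Just below the gap the Bloch waves change sign from one cell to the next. As in the high-frequency homogenization of Craster, Kaplunov and Pichugin \cite{CKP}, it is their envelope that obeys an effective equation.

For bubbly crystals this was made precise by Ammari, Lee and Zhang \cite{ALZ}; see also the survey \cite{survey}. Let the period be $s$ and let $\delta=\mu s^2$. Their theorem states that, at frequencies within $O(s^2)$ of the top of the first band, the Bloch eigenfunctions have the form $e^{i\ta\cdot x}S(x/s)+O(s)$. Here $S$ is the antiperiodic capacitary potential of the bubble, and $e^{i\ta\cdot x}$ solves a constant coefficient equation to leading order. The only proof known to us is the original one. It starts from the asymptotics of the first Bloch eigenpair in \cite{AFLYZ}, which rest on layer potentials and the Gohberg--Sigal theory. It then needs a further term in $\delta$, together with expansions of the quasi-periodic Green's function and of the inverse single layer potential.

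Our proof replaces all of this by a change of unknowns. The limit $\delta\to0$ is degenerate because constants solve the Neumann problem in the bubble. We set
$$
u=1+\delta p\quad\mbox{in the bubble},\qquad \omega^2=\delta E,
$$
with $p$ of mean zero, and cancel a factor $\delta$. The eigenvalue $E$ becomes the constant that makes the Neumann problem for $p$ solvable, and the degeneracy disappears. Picard iteration then gives the eigenpair as a holomorphic function of the quasi-momentum and of $\delta$, across $\delta=0$. No coefficient of any expansion has to be computed beyond the leading one. Apart from the contraction principle, we use only the solvability of the Dirichlet and Neumann problems, the min-max principle and Hopf's lemma.

Several of the ideas have precedents. (i) Analyticity in the contrast, and expansions obtained by solving problems alternately inside and outside an inclusion, appear in \cite{Bruno} for conductivity and in \cite{FLS,LV} for Bloch waves. Closest in spirit is the work of Kohn and Venkatraman \cite{KV}, who treat a degenerate eigenvalue problem for a core-shell resonator by the implicit function theorem. (ii) Sub-wavelength resonances have been studied without layer potentials by means of Dirichlet-to-Neumann maps \cite{FA,AK}, and a reduction for the higher bands of high-contrast crystals is given in \cite{ALLSU}. (iii) The observation that $S$ vanishes on the boundary of the cell, so that the capacity is largest at the corner of the Brillouin zone, comes from \cite{ALZ}. Uniqueness and nondegeneracy of this maximum are also known; see \cite{AFJQU}, where Hopf's lemma is used too, and the earlier work quoted there. We rely on none of these results. Our contribution is the fixed point formulation (\ref{system}) and the short derivation of the theorem from it.

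Section \ref{sec:setup} describes the crystal, and Section \ref{sec:pre} recalls the two boundary value problems that we need. Section \ref{sec:eigen} constructs the first Bloch eigenpair for period one. Section \ref{sec:homo} rescales it and proves the main result, Theorem \ref{main}.

\section{Problem setup}\label{sec:setup}

Let $Y=[-1/2,1/2]^3$, and let $D$ be a smooth connected open set whose closure lies in the interior of $Y$. Put
$$
Y_e=\mathrm{int}\,Y\setminus\overline D,\qquad \Omega=\R^3\setminus\bigcup_{n\in\Z^3}(\overline D+n).
$$
In the crystal of period $s$ the fluid fills $s\Omega$. The speeds of sound are fixed numbers, $v>0$ in the fluid and $v_b>0$ in the bubbles, and $\delta=\rho_b/\rho$ is the density of the gas divided by that of the fluid. A Bloch wave of frequency $\omega$ and quasi-momentum $\alpha$ is a nonzero solution of
\begin{equation}\label{bloch}
\left\{
\begin{array}{ll}
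\Delta u+\omega^2v^{-2}u=0&\mbox{in } s\Omega,\\[2pt]
\Delta u+\omega^2v_b^{-2}u=0&\mbox{in } sD,\\[2pt]
u|_+=u|_-,\quad \delta\,\p_\nu u|_+=\p_\nu u|_-&\mbox{on } s\,\p D,\\[2pt]
e^{-i\alpha\cdot x}u\ \mbox{ is $s\Z^3$-periodic}.
\end{array}\right.
\end{equation}
The normal $\nu$ points outward, and $+$ and $-$ mark the outer and inner traces. For real $\alpha$ the problem is self-adjoint, with Bloch eigenvalues $0\le\omega^\alpha_{1,s}\le\omega^\alpha_{2,s}\le\cdots$. The critical frequency is
$$
\omega_*=\max_\alpha\omega_{1,s}^\alpha .
$$
A pair $(\omega,u)$ solves (\ref{bloch}) with period $1$ and quasi-momentum $\alpha$ if and only if $(\omega/s,u(\cdot/s))$ solves it with period $s$ and quasi-momentum $\alpha/s$. We therefore take $s=1$ until Section \ref{sec:homo}, and write $\omega_j^\alpha=\omega_{j,1}^\alpha$.

We set $\alpha^*=(\pi,\pi,\pi)$ and $B=[-\pi,\pi]^3$. Modulo $2\pi\Z^3$, every real quasi-momentum is of the form $\alpha^*+\xi$ with $\xi\in B$. The letters $c$ and $C$ denote positive constants that do not depend on $\delta$, $s$ or the quasi-momentum.

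\section{Preliminaries}\label{sec:pre}

Let $\alpha\in\R^3$. A function $u$ is $\alpha$-quasi-periodic if $e^{-i\alpha\cdot x}u$ is $\Z^3$-periodic; for $\alpha=\alpha^*$ we call it antiperiodic. Let $H^2_\alpha(\Omega)$ be the space of $\alpha$-quasi-periodic functions that are $H^2$ on bounded parts of $\Omega$, with the norm of $H^2(Y_e)$. Let $H^2_\diamond(D)$ be the space of functions in $H^2(D)$ with mean zero. We use two standard consequences of the Lax--Milgram lemma and elliptic regularity \cite[Chapter 2]{Grisvard}.

\begin{itemize}
\item[(D)] The map $u\mapsto(\Delta u,\,u|_{\p D})$ is an isomorphism from $H^2_\alpha(\Omega)$ onto $L^2(Y_e)\times H^{3/2}(\p D)$.
\item[(N)] The map $(p,a)\mapsto(\Delta p+a,\,\p_\nu p)$ is an isomorphism from $H^2_\diamond(D)\times\C$ onto $L^2(D)\times H^{1/2}(\p D)$.
\end{itemize}

In (D), coercivity comes from the Dirichlet condition on $\p D$, so $\alpha=0$ is allowed. In (N), the constant $a$ is fixed by the divergence theorem.

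Let $S_\alpha$ be the continuous $\alpha$-quasi-periodic function that equals $1$ on $\overline D$ and is harmonic in $\Omega$. It exists and is unique by (D). We write
$$
S=S_{\alpha^*}.
$$
This is the profile $\mathcal S_D^{\alpha^*,0}[(\mathcal S_D^{\alpha^*,0})^{-1}[1]]$ of \cite{ALZ}, since that function has the same defining properties.

Let $\Hc_\alpha$ consist of the functions in $H^1(Y)$ whose trace on $\{x_j=1/2\}$ is $e^{i\alpha_j}$ times their trace on $\{x_j=-1/2\}$, for $j=1,2,3$. In Green's formula the contributions of opposite faces cancel, so
\begin{equation}\label{green}
\int_Y\nabla S_\alpha\cdot\nabla\overline\phi=-\int_{\p D}\p_\nu S_\alpha|_+\,\overline\phi,\qquad\phi\in\Hc_\alpha .
\end{equation}
In particular, the quasi-periodic capacity satisfies
\begin{equation}\label{cap}
\Capa_{D,\alpha}:=\int_Y|\nabla S_\alpha|^2=-\int_{\p D}\p_\nu S_\alpha|_+ .
\end{equation}

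\section{The first Bloch eigenpair in the unit period case}\label{sec:eigen}

From now on we make the symmetry assumption of \cite{ALZ}.

\begin{asump}\label{sym}
Each of the reflections $x_j\mapsto-x_j$, $j=1,2,3$, maps $D$ onto itself.
\end{asump}

We begin by showing that the capacity decreases quadratically away from the corner.

\begin{lemma}\label{corner}
For all $\xi\in B$, we have $\Capa_{D,\alpha^*}-\Capa_{D,\alpha^*+\xi}\ge c|\xi|^2$.
\end{lemma}

\pf
Let $\alpha=\alpha^*+\xi$. By uniqueness, $S$ is real and even in each variable. As it is also antiperiodic, it vanishes on $\p Y$. Thus $S-S_\alpha$ belongs to $\Hc_\alpha$ and vanishes on $\overline D$. By (\ref{green}) its gradient is orthogonal to $\nabla S_\alpha$, so
\begin{equation}\label{pyth}
\Capa_{D,\alpha^*}-\Capa_{D,\alpha}=\|\nabla(S-S_\alpha)\|^2_{L^2(Y)} .
\end{equation}

Fix $j$ and let $\Gamma$ be the face $\{x_j=-1/2\}$. Choose a smooth bump function $\psi\ge0$, positive at the center of $\Gamma$ and supported in a small ball around it that misses $\overline D$ and the other faces. By the maximum principle $S>0$ in $Y_e$, so Hopf's lemma gives $m:=-\int_\Gamma\psi\,\p_\nu S>0$.

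The function $\phi=\psi+e^{i\alpha_j}\psi(\cdot-e_j)$, where $e_j$ is the $j$th coordinate vector, lies in $\Hc_\alpha$ and vanishes on $\overline D$. Since $S$ is even, $\p_\nu S$ takes the same values on opposite faces. Using (\ref{green}) for $S_\alpha$ and integrating by parts for $S$, we get
$$
\int_Y\nabla(S-S_\alpha)\cdot\nabla\overline\phi=\int_{\p Y}\p_\nu S\,\overline\phi=-(1+e^{-i\alpha_j})\,m .
$$
Now $|1+e^{-i\alpha_j}|=2|\sin(\xi_j/2)|\ge2|\xi_j|/\pi$ and $\|\nabla\phi\|_{L^2(Y)}\le C$. Hence $|\xi_j|\le C\|\nabla(S-S_\alpha)\|_{L^2(Y)}$ for each $j$, and (\ref{pyth}) gives the claim.
\qed

We turn to the eigenvalue problem. For $\alpha=\alpha^*+\xi$, we look for a solution of (\ref{bloch}) of the form
\begin{equation}\label{ansatz}
u=e^{i\xi\cdot x}U\ \mbox{ in }\Omega,\qquad u=1+\delta p\ \mbox{ in }D,\qquad\omega^2=\delta E,
\end{equation}
extended quasi-periodically to the other bubbles. The unknown is
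$$
W=(U,p,E)\in X:=H^2_{\alpha^*}(\Omega)\times H^2_\diamond(D)\times\C .
$$
We substitute (\ref{ansatz}) into (\ref{bloch}), and divide the interior equation and the flux condition by $\delta$. For $\delta\neq0$, problem (\ref{bloch}) becomes
\begin{equation}\label{system}
\left\{
\begin{array}{rcll}
(\nabla+i\xi)^2U&=&-\delta v^{-2}EU&\mbox{in }Y_e,\\[2pt]
e^{i\xi\cdot x}U&=&1+\delta p&\mbox{on }\p D,\\[2pt]
\Delta p+v_b^{-2}E&=&-\delta v_b^{-2}Ep&\mbox{in }D,\\[2pt]
\p_\nu p-\p_\nu(e^{i\xi\cdot x}U)&=&0&\mbox{on }\p D.
\end{array}\right.
\end{equation}
This system makes sense for complex $\xi$ and $\delta$, including $\delta=0$. For $r>0$, let $\Oc_r=\{\xi\in\C^3:\mathrm{dist}(\xi,B)<r\}$, which is a convex set.

\begin{prop}\label{fixed}
There are $r,\delta_0>0$ such that (\ref{system}) has a solution $W(\xi,\delta)\in X$ which is bounded and holomorphic for $\xi\in\Oc_{2r}$ and $|\delta|<2\delta_0$. Its component $E(\xi,\delta)$ is even in each $\xi_j$. For $\xi\in B$,
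\begin{equation}\label{zero}
e^{i\xi\cdot x}U(\xi,0)=S_{\alpha^*+\xi}\ \mbox{ in }\Omega,\qquad E(\xi,0)=\frac{v_b^2}{|D|}\Capa_{D,\alpha^*+\xi}.
\end{equation}
\end{prop}

\pf
Write (\ref{system}) as $L_\xi W=F+\delta N(W)$, where $L_\xi W$ is the left-hand side and
$$
F=(0,1,0,0),\qquad N(W)=(-v^{-2}EU,\ p|_{\p D},\ -v_b^{-2}Ep,\ 0).
$$
Both $L_\xi$ and $N$ map $X$ into $L^2(Y_e)\times H^{3/2}(\p D)\times L^2(D)\times H^{1/2}(\p D)$. The map $N$ is a continuous polynomial of degree two, and the bounded linear operator $L_\xi$ is an entire function of $\xi$.

For real $\xi$, the operator $L_\xi$ is invertible: its first two components determine $e^{i\xi\cdot x}U$ by (D), and the last two then determine $(p,E)$ by (N). Since $B$ is compact, $L_\xi^{-1}$ exists, is holomorphic, and is bounded by some $M$ on some $\Oc_{2r}$.

On the ball $\|W\|\le M(\|F\|+1)$, the map $N$ is bounded and Lipschitz. Hence, for $|\delta|<2\delta_0$ with $\delta_0$ small, the map
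$$
W\longmapsto L_\xi^{-1}\big(F+\delta N(W)\big)
$$
sends this ball into itself and has Lipschitz constant at most $1/2$. Its iterates starting from $0$ are holomorphic in $(\xi,\delta)$ and converge uniformly. So its unique fixed point in the ball is holomorphic.

Reflecting $U$ and $p$ in $x_j$ and changing the sign of $\xi_j$ preserves both the system and the ball. By uniqueness, $E$ is even in $\xi_j$. Finally, let $\delta=0$. The first two equations of (\ref{system}) say that $e^{i\xi\cdot x}U=S_{\alpha^*+\xi}$. The last two give $v_b^{-2}E|D|=-\int_{\p D}\p_\nu S_{\alpha^*+\xi}|_+$, which is the capacity by (\ref{cap}).
\qed

Next we check that the eigenvalue just found is the first one.

\begin{lemma}\label{first}
For $\xi\in B$ and all small $\delta>0$, we have $\omega_2^{\alpha^*+\xi}\ge c$, and $(\omega_1^{\alpha^*+\xi})^2=\delta E(\xi,\delta)$. The first eigenvalue is simple, and the function $u$ in (\ref{ansatz}) is its eigenfunction with mean $1$ over $D$.
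\end{lemma}

\pf
The numbers $(\omega_j^\alpha)^2$ are the min-max values on $\Hc_\alpha$ of the quotient
$$
\frac{\int_D|\nabla\phi|^2+\delta\int_{Y_e}|\nabla\phi|^2}{v_b^{-2}\int_D|\phi|^2+\delta v^{-2}\int_{Y_e}|\phi|^2}.
$$
If $\int_D\phi=0$, Poincar\'e's inequality gives $\int_D|\phi|^2\le C\int_D|\nabla\phi|^2$ and $\int_Y|\phi|^2\le C\int_Y|\nabla\phi|^2$. For $\delta\le1$ the quotient is therefore bounded below by a positive constant on a subspace of codimension one, and so $\omega_2^\alpha\ge c$. The function $u$ has mean $1$ over $D$, so it is an eigenfunction. Its eigenvalue $\delta E=O(\delta)$ lies below $(\omega_2^\alpha)^2$, and hence is the first one and is simple.
\qed

As in \cite{ALZ}, the effective matrix is the second-order Taylor coefficient of the capacity at the corner, which exists by (\ref{zero}):
\begin{equation}\label{lambda}
\lambda_{ij}=-\frac{v_b^2}{2|D|}\,\frac{\p^2\Capa_{D,\alpha}}{\p\alpha_i\p\alpha_j}\bigg|_{\alpha=\alpha^*},\qquad
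\lambda(\xi)=\sum_{1\le i,j\le3}\lambda_{ij}\xi_i\xi_j .
\end{equation}
We also put $g(\xi,\delta)=E(0,\delta)-E(\xi,\delta)$.

\begin{lemma}\label{taylor}
The matrix $\{\lambda_{ij}\}$ is diagonal and positive definite. For all small $\delta>0$, with $u$ as in (\ref{ansatz}),
\begin{align}
g(\xi,\delta)&=\lambda(\xi)+O(|\xi|^4+\delta|\xi|^2),&&\xi\in\Oc_r,\label{disp}\\
g(\xi,\delta)&\ge c|\xi|^2,&&\xi\in B,\label{lower}\\
\sup_{\R^3}|e^{-i\xi\cdot x}u-S|&\le C(|\xi|+\delta),&&\xi\in\Oc_r.\label{mode}
\end{align}
In particular, $\alpha^*$ is the only maximum point of $\omega_1^\alpha$, modulo $2\pi\Z^3$.
\end{lemma}

\pf
By Cauchy's estimates, each derivative of $W$ is bounded for $\xi\in\Oc_r$ and $|\delta|<\delta_0$. The functions $g$ and $\p_\delta g$ are even in each $\xi_j$ and vanish at $\xi=0$. Hence $\{\lambda_{ij}\}$ is diagonal, and Taylor's formula gives
$$
g(\xi,0)=\lambda(\xi)+O(|\xi|^4),\qquad g(\xi,\delta)=g(\xi,0)+O(\delta|\xi|^2).
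$$
This proves (\ref{disp}). By (\ref{zero}) and Lemma \ref{corner}, $g(\xi,0)\ge c|\xi|^2$ on $B$. So the first expansion shows that $\lambda$ is positive definite, and the second gives (\ref{lower}) for small $\delta$.

The function $e^{-i\xi\cdot x}u$ equals $U$ in $Y_e$ and $e^{-i\xi\cdot x}(1+\delta p)$ in $D$. It is thus a Lipschitz function of $(\xi,\delta)$ with values in $H^2(Y_e)\times H^2(D)$, and it equals $S$ at $(\xi,\delta)=(0,0)$. Since $H^2\subset L^\infty$ in dimension three, the bound (\ref{mode}) holds on $Y$. By antiperiodicity it holds on $\R^3$.
\qed

\begin{remark}
The effective matrix is given by a cell problem. Differentiating (\ref{zero}) at $\xi=0$ gives $S_{\alpha^*+\xi}=S+i\sum_j\xi_j\chi_j+O(|\xi|^2)$ in $H^2(Y_e)$. Here $\chi_j$ is the unique harmonic function in $\Omega$ such that $\chi_j=0$ on $\p D$ and $\chi_j-x_jS$ is antiperiodic. Then (\ref{pyth}) yields
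$$
\lambda_{jj}=\frac{v_b^2}{|D|}\int_{Y_e}|\nabla\chi_j|^2 .
$$
\end{remark}

\section{Homogenization of the Bloch waves}\label{sec:homo}

We return to the crystal of period $s$, with the scaling of \cite{ALZ}.

\begin{asump}\label{scale}
The contrast is $\delta=\mu s^2$, where $\mu>0$ is fixed.
\end{asump}

Part (a) of the following result is the theorem of \cite{ALZ}, without the assumption $v=v_b$ made there. Part (b) shows that such waves exist in every direction, and covers the evanescent waves above the critical frequency.

\begin{theorem}\label{main}
Let Assumptions \ref{sym} and \ref{scale} hold, and fix $K>0$. The following statements hold for all small $s$ and all $\omega>0$ with $|\omega_*^2-\omega^2|\le Ks^2$. The constants depend only on $D$, $v$, $v_b$, $\mu$ and $K$.
\begin{itemize}
\item[(a)] Suppose that $\omega$ is a Bloch eigenvalue for the quasi-momentum $\alpha^*/s+\ta$, where $\ta\in s^{-1}B$. Then $\omega=\omega_{1,s}^{\alpha^*/s+\ta}\le\omega_*$, this eigenvalue is simple, and $|\ta|\le C$. The eigenfunction $u=u_{1,s}^{\alpha^*/s+\ta}$ with mean $1$ over $sD$ satisfies
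\begin{equation}\label{two}
u(x)=e^{i\ta\cdot x}\Big(S\Big(\frac xs\Big)+O(s)\Big)\quad\mbox{uniformly for }x\in\R^3 .
\end{equation}
The macroscopic field $\hat u(x)=e^{i\ta\cdot x}$ satisfies the homogenized equation
\begin{equation}\label{hom}
\sum_{1\le i,j\le3}\lambda_{ij}\p_i\p_j\hat u+\frac{\omega_*^2-\omega^2}{\delta}\,\hat u=O(s^2|\ta|^2)\,\hat u .
\end{equation}
\item[(b)] For every unit vector $\theta\in\R^3$ there is $\ta=t\theta$, with $|t|\le C$, such that (\ref{bloch}) has a solution of frequency $\omega$ and quasi-momentum $\alpha^*/s+\ta$ satisfying (\ref{two}) and (\ref{hom}). The number $t$ is real if $\omega\le\omega_*$, and is purely imaginary and nonzero if $\omega>\omega_*$.
\end{itemize}
\end{theorem}

\pf
Put $\beta=(\omega_*^2-\omega^2)/\delta$, so that $|\beta|\le K/\mu$. By scaling and Lemmas \ref{first} and \ref{taylor}, $\omega_*^2=s^{-2}\delta E(0,\delta)=\mu E(0,\delta)$. Hence the solution (\ref{ansatz}) with $\xi=s\ta$, rescaled to period $s$, has frequency $\omega$ exactly when
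\begin{equation}\label{beta}
\beta=s^{-2}g(s\ta,\delta).
\end{equation}
If (\ref{beta}) holds and $|\ta|\le C$, then (\ref{mode}) gives (\ref{two}), and (\ref{disp}) gives
\begin{equation}\label{ellipsoid}
\beta=\lambda(\ta)+O(s^2|\ta|^2),
\end{equation}
which is (\ref{hom}). It remains to verify these two conditions in each case.

(a) The frequency $\omega$ is bounded, while $\omega_{2,s}^\alpha\ge c/s$ for all real $\alpha$. So $\omega$ is the first eigenvalue. By Lemma \ref{first} it is simple, its eigenfunction is the rescaled solution (\ref{ansatz}), and (\ref{beta}) holds. Then (\ref{lower}) gives $c|\ta|^2\le\beta\le K/\mu$.

(b) Near $0$, the function $z\mapsto g(z\theta,\delta)$ is holomorphic, even, and real for real $z$. It is therefore a power series in $z^2$ with real coefficients. Fix $T=2K/(\mu\min_j\lambda_{jj})$. For small $s$, the function $h(\tau)=s^{-2}g(s\sqrt\tau\,\theta,\delta)$ is real and continuous on $[-T,T]$, and $h(\tau)=\tau(\lambda(\theta)+O(s^2))$ by (\ref{disp}). By the intermediate value theorem, $h(\tau)=\beta$ for some $\tau\in[-T,T]$, which has the sign of $\beta$. Take $t=\sqrt\tau$.
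\qed

\begin{remark}
The homogenized equation is derived in \cite{ALZ} as a leading-order relation with an error $O(s^2)$, as in (\ref{hom}). The error can be moved into the phase. In case (a), (\ref{ellipsoid}) and the positivity of $\lambda$ provide $\hat\alpha=(1+O(s^2))\ta$ with $\lambda(\hat\alpha)=\beta$. Then $e^{i\hat\alpha\cdot x}$ solves (\ref{hom}) with right-hand side exactly zero, and $u(x)=e^{i\hat\alpha\cdot x}S(x/s)+O(s)$ for $|x|\le1/s$.
\end{remark}

\begin{remark}
In the arXiv version of \cite{ALZ}, the Taylor coefficient (\ref{lambda}) is also expressed through layer potentials. We neither use nor assert that expression. Its derivation omits a first-order term of the Green's function which is odd in $x$ but not zero. By part (b), the matrix (\ref{lambda}) is the only fixed symmetric matrix for which (\ref{hom}) can hold.
\end{remark}

\end{document}
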